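\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sI}{\mathscr{I}}
\newcommand{\sK}{\mathscr{K}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sQ}{\mathscr{Q}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}
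\DeclareMathOperator{\Cat}{Cat}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title{A uniform Ein--Lazarsfeld theorem for all secant varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a smooth projective complex variety of dimension $n$, embedded by $\omega_X\otimes H^m\otimes B$ with $H$ very ample and $B$ nef. For all $n$ and $k$, we prove that the $k$-th secant variety of $X$ behaves like that of a high Veronese embedding of $\PP^n$ once $m$ exceeds a bound independent of $X$. One is normal, or projectively normal, exactly when the other is, and their first $p$ syzygies occur in the same degrees, with a bound that also depends on $p$. The Hilbert function and these Betti numbers are universal polynomials in Chern numbers, and the regularity is bounded in terms of $n$ and $k$. For suitable products of adjoint bundles, the ideal is generated by substituting sections into the equations of a single Veronese secant variety. The main tool is a uniform vanishing theorem for coordinate-invariant sheaves on powers of $X$. The bounds are not explicit.
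\end{abstract}

\maketitle

\section{Introduction}

\noindent Throughout, $X$ denotes a smooth projective complex variety of dimension $n\geq 1$. A very ample line bundle $L$ embeds $X$ in $\PP^r=\PP H^0(X,L)$. For $k\geq 0$, the \emph{$k$-th secant variety}
$$
\Sigma_k=\Sigma_k(X,L)\subseteq \PP^r
$$
is the closure of the union of the linear spans of $k+1$ points of $X$. The model for the study of its equations is the theorem of Ein--Lazarsfeld \cite{EL} on $\Sigma_0=X$. It says that if
\begin{equation}\label{eq:L}
L=\omega_X\otimes H^m\otimes B\quad\text{with $H$ very ample and $B$ nef}
\end{equation}
and $m\geq n+1+p$, then $X$ is projectively normal and its first $p$ syzygies are as simple as possible. The bound involves nothing about $X$ except its dimension.

For secant varieties of curves, the analogous theorem is due to Ein--Niu--Park \cite{ENP}. In higher dimensions, Ullery \cite{Ullery} and Chou--Song \cite{CS} treated the singularities of $\Sigma_1$. Choi--Lacini--Park--Sheridan \cite{CLPS} proved that $\Sigma_k$ is projectively normal and satisfies $N_{k+2,p}$ if $n\leq 2$ or $k\leq 2$ and $L$ is sufficiently positive in terms of $X$. Choi--Park \cite{CP} obtained projective normality for $k=1,2$ and $m\geq (k+1)(n+1)$, and Lacini \cite{Lacini} obtained $N_{3,p}$ for $k=1$ and $m\geq 2(2n+p)(n+1)+n^2$. For $n\geq 2$, we know of no bound independent of $X$ in the literature when $k\geq 3$, or for the syzygies of $\Sigma_2$.

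These results rely on the smoothness of the Hilbert scheme $X^{[k+1]}$, which fails once $n,k\geq 3$. Moreover, \cite{CLPS} gives evidence that $\Sigma_k$ is then not always normal, however positive $L$ is. A theorem for all $n$ and $k$ should therefore allow for bad behavior. We prove that good and bad behavior alike become independent of $X$ beyond a threshold that is itself independent of $X$.

\begin{thm}\label{thm:main1}
For all $n\geq 1$ and $k\geq 0$ there are integers $m_0$ and $e$, depending only on $n$ and $k$, such that the following hold for every $X$, every $L$ as in \eqref{eq:L} with $m\geq m_0$, and every $d\geq m_0$.
\begin{enumerate}
\item $\Sigma_k(X,L)$ is projectively normal if and only if $\Sigma_k(\PP^n,\OO(d))$ is.
\item $\Sigma_k(X,L)$ is normal if and only if $\Sigma_k(\PP^n,\OO(d))$ is.
\item The homogeneous coordinate ring $R$ of $\Sigma_k(X,L)$ has Castelnuovo--Mumford regularity at most $e$.
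\item For each $t\geq 0$, $\dim R_t$ is given by a polynomial in the Chern numbers of $(X,L)$ that depends only on $n,k,t$.
\end{enumerate}
\end{thm}

For $k=1,2$, the Hilbert polynomials were computed in \cite{CP2}.

We turn to syzygies, and write $K_{p,q}(\Sigma_k):=\Tor_p^{\Sym H^0(L)}(R,\C)_{p+q}$. Sam \cite{Sam1,Sam2} bounded the degrees of the equations and syzygies of $\Sigma_k$ over the Veronese re-embeddings of a fixed variety. His bounds depend on the variety. For projective spaces, he showed that the ideal of $\Sigma_k(\PP^n,\OO(d))$ is generated in degree at most a constant $C(k)$ independent of $n$ and $d$ \cite[Theorem 1.2]{Sam1}. Our second theorem determines the degrees for every $X$ in terms of those for $\PP^n$.

\begin{thm}\label{thm:main2}
For all $n,k,p$ there is an integer $m_1=m_1(n,k,p)$ such that, for every $X$, every $L$ as in \eqref{eq:L} with $m\geq m_1$, and every $d\geq m_1$,
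$$
K_{i,q}(\Sigma_k(X,L))=0\iff K_{i,q}(\Sigma_k(\PP^n,\OO(d)))=0\qquad\text{for all $i\leq p$ and all $q$}.
$$
Each of these groups has dimension given by a polynomial in the Chern numbers that depends only on $n,k,i,q$. If $m\geq m_1(n,k,1)$, then the ideal of $\Sigma_k(X,L)$ is generated in degree at most $C(k)$.
\end{thm}

For instance, applying \cite[Theorems A and B]{CLPS} to $\PP^n$ alone shows that if $n\leq 2$ or $k\leq 2$, then $\Sigma_k(X,L)$ is projectively normal and satisfies $N_{k+2,p}$ for $m$ beyond a bound depending only on $n,k,p$.

It remains to ask what the equations are. If $L=L_1\otimes L_2$, the products of bases of $H^0(L_1)$ and $H^0(L_2)$ form the catalecticant matrix $\Cat(L_1,L_2)$, whose $(k+2)\times(k+2)$ minors vanish on $\Sigma_k$. They generate the ideal for sufficiently positive $L_1,L_2$ if $n\leq 2$ or $k\leq 1$ \cite{AP}, with an effective bound for $k=1$ \cite{CP}. In general they do not even define $\Sigma_k$ as a set \cite{BB}. Our last theorem provides a replacement for the minors that works for all $n$ and $k$. Given $s=(s_0,\ldots,s_n)\in H^0(L_1)^{n+1}$ and $u\in H^0(L_2)$, consider the substitution
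$$
\varphi_{s,u}\colon \Sym H^0(\PP^n,\OO(d))\longrightarrow \Sym H^0(X,L_1^d\otimes L_2),\qquad x^\alpha\longmapsto u\,s^\alpha .
$$

\begin{thm}\label{thm:main3}
For all $n,k$ there are positive integers $m_2$ and $d$, depending only on $n$ and $k$, with the following properties. Let $L_i=\omega_X\otimes H^{m}\otimes B_i$ for $i=1,2$, with $H$ very ample, $B_i$ nef and $m\geq m_2$.
\begin{enumerate}
\item The ideal of $\Sigma_k(X,L_1^d\otimes L_2)$ is generated by the polynomials $\varphi_{s,u}(F)$, where $s,u$ are arbitrary and $F$ runs through generators of the ideal of $\Sigma_k(\PP^n,\OO(d))$.
\item The ideal of $\Sigma_k(X,L_1\otimes L_2)$ is generated by the $(k+2)\times(k+2)$ minors of $\Cat(L_1,L_2)$ if and only if this holds for $X=\PP^n$ and $L_1=L_2=\OO(m_2)$.
\end{enumerate}
\end{thm}

In response to a question of Eisenbud, Buczy\'nski--Ginensky--Landsberg \cite{BGL} proved that secant varieties of high Veronese re-embeddings of a smooth variety are, as sets, linear sections of secant varieties of the ambient Veronese variety. For adjoint embeddings we get this at the level of ideals, with a uniform bound.

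\begin{cor}\label{cor:main}
Let $X\subseteq\PP^r$ be embedded by $L$ as in \eqref{eq:L} with $m\geq m_2$. For every $\ell>d$, the ideal of $\Sigma_k(X,L^\ell)$ is the image of the ideal of $\Sigma_k(\PP^r,\OO(\ell))$.
\end{cor}

The \emph{cactus variety} $\kappa_k(X,L)$ is defined like $\Sigma_k$, using all subschemes of length $k+1$. Our proofs apply to it as well, except for Theorem \ref{thm:main1} (1), (2) and the assertion about $C(k)$. Thus the Sidman--Smith conjecture that the minors generate the ideal of $\kappa_k$ (see \cite{SS,AP}) holds for one smooth $n$-fold if and only if it holds for all of them.

Our bounds come from noetherianity and are not explicit. In particular, we do not show that $m_1$ is linear in $p$, and we do not improve the numerical bounds of \cite{CP,Lacini} in the cases treated there. We also do not decide which Veronese secant varieties are normal.

The proofs use two ideas. By polarization, the equations of degree $t$ of $\Sigma_k$ are symmetric sections on $X^t$ vanishing on a union of partial diagonals. The sheaves arising in this way may be very complicated, but they are invariant under local changes of coordinates on $X$. We show that this invariance alone forces a uniform Kodaira-type vanishing theorem (Theorem \ref{thm:van}). This handles one degree at a time. To handle all degrees together, we attach a non-noetherian ``secant ring'' to each affine open subset of $X$, bound its Koszul homology, and glue (Theorem \ref{thm:reg}).

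The study of syzygies through diagonals goes back to Green \cite{Green}; see also \cite{BL}. The description of secant ideals by polarization is standard (compare \cite{SSu}). Reductions to local questions on symmetric products appear in \cite{AP,CLPS}, where Serre--Fujita vanishing is used. Lacini \cite{Lacini} combines filtrations along the diagonal of $X^2$ with vanishing theorems for vector bundles, and Section \ref{sec:van} extends this kind of argument. Lemma \ref{lem:sam} is a form of Sam's theorem \cite{Sam2}, which we deduce from a theorem of Nagel--R\"omer \cite{NR}.

Section \ref{sec:prelim} introduces natural sheaves and the examples we need. Section \ref{sec:van} contains the vanishing theorem, and Section \ref{sec:proofs} contains the proofs of the results above.

\section{Preliminaries}\label{sec:prelim}

\noindent We fix $n$ and $k$. The variety $X$ varies, and comes with a very ample line bundle $H$. We call $L$ \emph{$m$-adjoint} if $L\otimes\omega_X^{-1}\otimes H^{-m}$ is nef. Such a bundle is globally generated for $m\geq n+1$ and $j$-very ample for $m\geq n+1+j$. A statement holds \emph{uniformly for $m\gg0$} if it holds for all $X$, $H$ and all $m$-adjoint bundles once $m$ exceeds a bound independent of these data.

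\subsection{Natural sheaves}
Let $G\subseteq\fS_t$ be a subgroup and $\pi\colon X^t\to X^t/G$ the quotient map. If $L_1,\ldots,L_t$ are line bundles with $L_{g(a)}=L_a$ for $g\in G$, then $L_1\boxtimes\cdots\boxtimes L_t$ descends to a line bundle $\cL$ on $X^t/G$. On the symmetric product $X^{(t)}$ we denote the descent of $L^{\boxtimes t}$ by $S_{t,L}$. The bundle $S_{t,H}$ is ample and globally generated. If $U\subseteq X$ is affine or $U=X$, then $H^0(U^{(t)},S_{t,L})=S^tH^0(U,L)$.

A \emph{chart} is a biholomorphism $\psi\colon O\to O'$ between open subsets, in the classical topology and not necessarily connected, of two smooth projective $n$-folds.

\begin{defn}
Fix $t$, $G$ and $\rho\geq 1$. A \emph{natural subsheaf} assigns to each $X$ a coherent subsheaf $\sF\subseteq\pi_*\OO_{X^t}^{\rho}$ on $X^t/G$, in such a way that every chart $O\to O'$ identifies the associated analytic subsheaves over $O^t/G\cong O'^t/G$. A \emph{natural sheaf} is a quotient $\sF/\sF'$ of natural subsheaves $\sF'\subseteq\sF$.
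\end{defn}

For a partition $\Pi$ of $\{1,\ldots,t\}$ into $s$ blocks, let $\Delta_\Pi\cong X^s$ be the corresponding partial diagonal. Let $\Delta_\Pi^\circ$ be the stratum where the $s$ points are distinct. We repeatedly use the following fact.
\begin{itemize}
\item[$(*)$] Any two points of strata $\Delta_\Pi^\circ$, for the same or for different varieties, are related by a chart, and its differentials at the $s$ points can be prescribed arbitrarily.
\end{itemize}
Hence the support of a natural sheaf on $X^t$ is a union of partial diagonals, indexed by a set independent of $X$. Likewise, inclusions between natural subsheaves can be tested on $X=\PP^n$, and even over $(\mathbb{A}^n)^t/G$.

\subsection{Secant and cactus varieties}
We treat both cases together, and write $\Sigma$ for $\Sigma_k$ or $\kappa_k$. In the cactus case, let $Y:=X^{[k+1]}_{\rm red}$. In the secant case, let $Y$ be the normalization of the smoothable component of $X^{[k+1]}$ in the function field of $X^{k+1}$; it has a birational morphism to $X^{k+1}$. Let $\cZ\subseteq Y\times X$ be the pullback of the universal family and $\cZ^t$ its $t$-th fiber power over $Y$. With $\gamma\colon\cZ^t\to X^t$ the projection, put
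$$
\sI_t:=\ker(\OO_{X^t}\to\gamma_*\OO_{\cZ^t}),\qquad \sI_{(t)}:=(\pi_*\sI_t)^{\fS_t},\qquad \sA_t:=\OO_{X^{(t)}}/\sI_{(t)}.
$$
Since $\cZ^t$ is finite and flat over the reduced scheme $Y$, a local function lies in $\sI_t$ if and only if it vanishes on $Z^t$ for each member $Z$ of the family. In the secant case $\cZ^t$ is reduced, and $\sI_t$ is the ideal of the set of tuples with at most $k+1$ distinct entries. In both cases this set is the support of $\OO_{X^t}/\sI_t$.

\begin{lem}\label{lem:ideal}
\begin{enumerate}
\item The sheaves $\sI_t$, $\sI_{(t)}$ and $\sA_t$ are natural.
\item For very ample $L$, the ideal of $\Sigma$ in degree $t$ is $H^0(X^{(t)},\sI_{(t)}\otimes S_{t,L})$.
\item In the secant case, there are exact sequences $0\to\sA_t\to\widetilde\sA_t\to\sQ_t\to0$ of natural sheaves such that, for $(2k+1)$-very ample $L$,
$$
H^0(X^{(t)},\widetilde\sA_t\otimes S_{t,L})=H^0(\widetilde\Sigma,\OO(t)),
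$$
where $\widetilde\Sigma$ is the normalization of $\Sigma$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The part of $Y$ parametrizing subschemes of an open set $O\subseteq X$ depends, together with its family, only on the complex manifold $O$. Let $\psi\colon O\to O'$ be a chart, and let $w$ be a point of $\cZ^t$ lying over a subscheme $Z$, with $\gamma(w)\in O^t$. Restrict $\psi$ to small balls around the entries of $\gamma(w)$, and extend it arbitrarily to a chart around the remaining points of $Z$. This identifies the germ of $\cZ^t$ at $w$ with a germ of the corresponding space for the other variety, compatibly with $\gamma$ and $\psi^t$. The same applies to $\psi^{-1}$. So any condition on the germs of $\gamma^*f$, such as their vanishing, is preserved by charts.

(2) A form in $S^tH^0(L)$ vanishes on the span of $Z$ if and only if its image in $S^tH^0(L|_Z)$ is zero. This means that the associated symmetric section of $L^{\boxtimes t}$ vanishes on $Z^t$.

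(3) The morphism $Y\to X^{k+1}$ gives $k+1$ sections of $\cZ$. So each map $\phi\colon\{1,\ldots,t\}\to\{0,\ldots,k\}$ gives a section $s_\phi$ of $\cZ^t$, and the images of these sections are the irreducible components of $\cZ^t$. The morphism $\gamma s_\phi$ maps $Y$ onto a partial diagonal $\Delta_\phi$, and $(\gamma s_\phi)_*\OO_Y=\OO_{\Delta_\phi}$. Thus $\gamma_*\OO_{\cZ^t}\subseteq\bigoplus_\phi\OO_{\Delta_\phi}$. A tuple $(f_\phi)$ of local functions on $X^t$ represents a section of this subsheaf exactly when the functions $\gamma^*f_\phi$ on the components glue to a holomorphic function. This is a condition on germs, so charts preserve it as in (1). Therefore
$$
\widetilde\sA_t:=(\pi_*\gamma_*\OO_{\cZ^t})^{\fS_{k+1}\times\fS_t}\qquad\text{and}\qquad \sQ_t:=\widetilde\sA_t/\sA_t
$$
are natural.

Let $E$ be the tautological bundle of $L$ on $Y/\fS_{k+1}$, the normalization of the smoothable component. By construction,
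$$
H^0(\widetilde\sA_t\otimes S_{t,L})=H^0(S^tE)=H^0(\PP(E),\OO(t)).
$$
If $L$ is $(2k+1)$-very ample, then $\langle Z\rangle\cap\langle Z'\rangle=\langle Z\cap Z'\rangle$ for subschemes of length $k+1$. Hence $\PP(E)\to\Sigma$ is birational. As $\PP(E)$ is normal, the claim follows.
\end{proof}

For any line bundle $L$, and for $U\subseteq X$ affine or $U=X$, define
$$
T(U):=\bigoplus_{t\geq0}H^0(U^{(t)},\sA_t\otimes S_{t,L}).
$$
Each projection $X^{t+1}\to X^t$ pulls $\sI_t$ back into $\sI_{t+1}$. So $T(U)$ is a graded module over $\Sym H^0(U,L)$, compatibly with restriction. For affine $U$ it is a quotient ring of $\Sym H^0(U,L)$. By Lemma \ref{lem:ideal} (2), the coordinate ring $R$ of $\Sigma$ is the image of $\Sym H^0(X,L)$ in $T(X)$.

\subsection{Koszul sheaves}
Let $t=p+q$, and let $\varepsilon_{p,q}\in\C[\fS_t]$ be the idempotent that alternates the first $p$ letters and symmetrizes the last $q$. The group algebra acts $\OO_{X^{(t)}}$-linearly on $\pi_*\OO_{X^t}$, and
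$$
\mathscr{C}_{p,q}:=\varepsilon_{p,q}\,\pi_*\OO_{X^t}\big/\varepsilon_{p,q}\,\pi_*(\OO_{X^p}\boxtimes\sI_q)
$$
is a natural sheaf. For $U$ affine or $U=X$ we have
$$
H^0(U^{(t)},\mathscr{C}_{p,q}\otimes S_{t,L})=\wedge^pH^0(U,L)\otimes T(U)_q .
$$
Multiplication by $\varepsilon_{p-1,q+1}$ gives a map $\mathscr{C}_{p,q}\to\mathscr{C}_{p-1,q+1}$, which induces the Koszul differential up to a nonzero scalar. We obtain a complex whose cycles, boundaries and homology sheaves $\sK_{p,q}$ are natural. For affine $U$,
\begin{equation}\label{eq:localtor}
H^0(U^{(t)},\sK_{p,q}\otimes S_{t,L})=\Tor_p^{\Sym H^0(U,L)}(T(U),\C)_{p+q}.
\end{equation}

\begin{lem}\label{lem:sam}
There are integers $\eta_p$, depending only on $n,k,p$, such that $\Tor_p^{\Sym H^0(U,L)}(T(U),\C)$ vanishes in degrees $>\eta_p$ for all $X$, all $L$ and all affine $U\subseteq X$.
\end{lem}

\begin{proof}
By \eqref{eq:localtor}, we must show that $\sK_{p,q}=0$ for $p+q>\eta_p$. By $(*)$, it is enough to treat $U=\mathbb{A}^n\subseteq\PP^n$ with $L$ trivial. Put $P:=\C[x_1,\ldots,x_n]$. The rings $P^{\otimes t}$ form an FI-algebra $\mathbf{P}$, that is, a functor from finite sets and injections to algebras. The ideals defined by $\sI_t$ form an ideal $\mathbf{I}\subseteq\mathbf{P}$.

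By \cite[Theorem 6.15]{NR}, every submodule of a finitely generated FI-module over $\mathbf{P}$ is finitely generated. So $\mathbf{P}/\mathbf{I}$ has a resolution whose terms are finite direct sums of the free modules $\mathbf{F}^a$, where $\mathbf{F}^a_t=\bigoplus_{[a]\hookrightarrow[t]}P^{\otimes t}$. The coinvariants functor $\mathbf{M}\mapsto\bigoplus_t(\mathbf{M}_t)_{\fS_t}$ is exact and takes values in graded $\Sym P$-modules. It sends $\mathbf{P}/\mathbf{I}$ to $T(\mathbb{A}^n)$, and $\mathbf{F}^a$ to the free module $P^{\otimes a}\otimes\Sym P$ generated in degree $a$. Hence $T(\mathbb{A}^n)$ has a free resolution in which each term is generated in bounded degree.
\end{proof}

\section{Cohomology vanishing results for natural sheaves}\label{sec:van}

\noindent We first prove vanishing for certain sheaves on partial diagonals, and then show that these are the building blocks of all natural subsheaves.

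Let $\Delta=\Delta_\Pi\cong X^s$, with blocks of sizes $b_1,\ldots,b_s$. Its conormal bundle in $X^t$ is
$$
N=\bigoplus_{i=1}^s\pr_i^*\Omega_X^{\oplus(b_i-1)}.
$$
Let $\fd\subseteq\OO_\Delta$ be the product of the ideals of the pairwise diagonals of $X^s$. Its zero set is $\Delta\setminus\Delta^\circ$. We write $\cJ(\fd^c)$ for its multiplier ideals. They are preserved by charts, because they admit an analytic definition.

\begin{lem}\label{lem:nadel}
Let $j,c\geq0$ be integers. If $L_1,\ldots,L_t$ are $m$-adjoint and $m>2(j+nt)+c(s-1)$, then
$$
H^i\big(\Delta,\,S^jN\otimes\cJ(\fd^c)\otimes(L_1\boxtimes\cdots\boxtimes L_t)|_\Delta\big)=0\quad\text{for $i>0$}.
$$
\end{lem}

\begin{proof}
Put $A:=H^{\boxtimes s}$. Since $H$ is very ample, $N\otimes A^2$ and $\fd\otimes A^{s-1}$ are globally generated. By adjunction,
$$
(L_1\boxtimes\cdots\boxtimes L_t)|_\Delta=\omega_\Delta\otimes\det N\otimes A^m\otimes B'
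$$
with $B'$ nef. If $N=0$, Nadel vanishing \cite[Corollary 9.4.15]{PAG} applies directly. Otherwise let $\nu\leq nt$ be the rank of $N$, and let $f\colon\PP(N)\to\Delta$ be the projection. The bundle $\xi:=\OO(1)\otimes f^*A^2$ is nef and $f$-ample. Multiplier ideals commute with smooth pullback, so the group in question equals
$$
H^i\big(\PP(N),\,\omega_{\PP(N)}\otimes\xi^{j+\nu}\otimes f^*(A^{m-2(j+\nu)}\otimes B')\otimes\cJ((\fd\,\OO_{\PP(N)})^c)\big).
$$
As $\xi^{j+\nu}\otimes f^*(A^{m-2(j+\nu)-c(s-1)}\otimes B')$ is ample, this vanishes by Nadel's theorem.
\end{proof}

The bundle $(S^jN)^\rho$ is associated, through the frame bundles of the $s$ factors, with a representation of $\mathrm{GL}_n^s$. Each subrepresentation defines a subbundle on $\Delta$ for every $X$. We call such subbundles \emph{tensorial}. They are direct summands, by complete reducibility.

Let $\sF\subseteq\OO_{X^t}^\rho$ be a natural subsheaf and $\sI$ the ideal of $\Delta$. Put $\sF^j:=\sF\cap\sI^j\OO_{X^t}^\rho$. For a local section $f$ of $\sF^j$, write $\bar f$ for its image in $(\sI^j/\sI^{j+1})^\rho=(S^jN)^\rho$. Then:
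\begin{itemize}
\item[$(**)$] Over $\Delta^\circ$, the image of $\sF^j$ in $(S^jN)^\rho$ is a tensorial subbundle, defined by a subrepresentation independent of $X$.
\end{itemize}
Indeed, the image is a subbundle at a general point of $\Delta^\circ$, hence at every point by $(*)$. Again by $(*)$, its fiber, expressed in a choice of frames, is independent of the variety, the point and the frames.

\begin{lem}\label{lem:devissage}
Every natural subsheaf $\sF\subseteq\OO_{X^t}^\rho$ has a finite filtration by natural subsheaves whose successive quotients have the form $\cJ(\fd^c)\otimes\sM$. Here $\sM\subseteq(S^jN)^\rho$ is a tensorial subbundle on a partial diagonal $\Delta_\Pi$, and $\Pi,j,c$ do not depend on $X$.
\end{lem}

\begin{proof}
Let $\sF'\subsetneq\sF$ be a natural subsheaf. We construct a natural subsheaf $\sF''$ with $\sF'\subsetneq\sF''\subseteq\sF$ such that $\sF''/\sF'$ has the stated form. This suffices: starting from $\sF'=0$, the process stops because $(\PP^n)^t$ is noetherian.

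Let $\Delta$ be an irreducible component of the support of $\sG:=\sF/\sF'$. It is a partial diagonal. A partial diagonal that meets $\Delta^\circ$ contains $\Delta$, so $\Delta^\circ$ meets no other component. Thus a power of $\sI$ kills $\sG$ near $\Delta^\circ$. By the Artin--Rees lemma, $\sF^j\subseteq\sF'$ near $\Delta^\circ$ for $j\gg0$. Choose the largest $j$ for which this fails. By $(*)$, it is independent of $X$.

By $(**)$, the images of $\sF'^j$ and $\sF^j$ define tensorial subbundles $\sM_1\subseteq\sM_2$. They are distinct, since otherwise $\sF^j=\sF'^j+\sF^{j+1}\subseteq\sF'$ near $\Delta^\circ$. Choose a tensorial complement $\sM\neq0$ of $\sM_1$ in $\sM_2$. Let $\Gamma\subseteq\sM\oplus\sG$ be the sheaf of pairs
$$
(\bar f,\ f\bmod\sF')\qquad\text{with}\quad f\in\sF^j,\quad \bar f\in\sM,\quad \sI f\subseteq\sF'.
$$
It is a coherent $\OO_\Delta$-module, and its formation is compatible with charts.

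Over $\Delta^\circ$ we have $\sF^{j+1}\subseteq\sF'$. So the condition $\sI f\subseteq\sF'$ is automatic there, and the first projection $\Gamma\to\sM$ is bijective there. The second projection $\Gamma\to\sG$ is injective over $\Delta^\circ$, because $f\in\sF'$ forces $\bar f\in\sM_1\cap\sM=0$.

Consequently the kernel and cokernel of $\Gamma\to\sM$ are killed by a power of $\fd$. By Artin--Rees, $\fd^a\Gamma$ meets this kernel trivially for some $a$. So $\fd^a\Gamma$ maps isomorphically onto a subsheaf of $\sM$, and this subsheaf contains $\fd^{a'}\sM$ for some $a'$. By $(*)$, values of $a$ and $a'$ that work for $\PP^n$ work for every $X$. Skoda's theorem \cite[Theorem 9.6.21]{PAG} gives $\cJ(\fd^c)\subseteq\fd^{a'}$ for $c:=a'+ns$. We get a homomorphism
$$
\cJ(\fd^c)\otimes\sM\lhook\joinrel\longrightarrow\fd^a\Gamma\longrightarrow\sG
$$
compatible with charts. It is injective over $\Delta^\circ$ and its source is torsion-free on $\Delta$, so it is injective. We take $\sF''$ to be the preimage of its image.
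\end{proof}

\begin{thm}\label{thm:van}
Let $\sG$ be a natural sheaf on $X^t/G$. Uniformly for $m\gg0$,
$$
H^i(X^t/G,\sG\otimes\cL)=0\quad\text{for $i>0$},
$$
where $\cL$ is the descent of a box product of $m$-adjoint line bundles.
\end{thm}

\begin{proof}
It is enough to treat a natural subsheaf $\sF$. If $G$ is trivial, combine Lemmas \ref{lem:devissage} and \ref{lem:nadel}.

In general, let $G$ act on $\bigoplus_{g\in G}\OO_{X^t}^\rho$ by $h\cdot(f_g)_g=(hf_{h^{-1}g})_g$. The map $f\mapsto(gf)_g$ identifies $\pi_*\OO^\rho_{X^t}$ with the invariants. Let $\widehat\sF$ be the $\OO_{X^t}$-submodule generated by the image of $\sF$. It is a $G$-stable natural subsheaf on $X^t$, and averaging over $G$ shows that
\begin{equation}\label{eq:hat}
(\pi_*\widehat\sF)^G=\sF.
\end{equation}
Hence $\sF\otimes\cL$ is a direct summand of $\pi_*(\widehat\sF\otimes\pi^*\cL)$, and the first case applies.
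\end{proof}

\begin{cor}\label{cor:nonvan}
Let $\sG$ be a nonzero natural sheaf on $X^{(t)}$. Uniformly for $m\gg0$, we have $H^0(\sG\otimes S_{t,L})\neq0$.
\end{cor}

\begin{proof}
We have $S_{t,L}\otimes S_{t,H}^{-i}=S_{t,L\otimes H^{-i}}$. So if $m$ exceeds the bound of Theorem \ref{thm:van} by $nt$, then $\sG\otimes S_{t,L}$ is $0$-regular with respect to $S_{t,H}$. It is therefore globally generated \cite[Theorem 1.8.5]{PAG}.
\end{proof}

\begin{prop}\label{prop:chern}
For a natural sheaf $\sG$ on $X^{(t)}$, the number $\chi(\sG\otimes S_{t,L})$ is given by a polynomial in the Chern numbers of $(X,L)$ that depends only on $\sG$.
\end{prop}

\begin{proof}
By \eqref{eq:hat}, it suffices to treat the invariant part of $\chi(X^t,\sF/\sF'\otimes L^{\boxtimes t})$. Here $\fS_t$ acts linearly on $\C^\rho$, and $\sF'\subseteq\sF$ are $\fS_t$-stable natural subsheaves of $\OO_{X^t}\otimes\C^\rho$. We use induction on the number of strata in the support of $\sF/\sF'$.

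Let $\Delta_1,\ldots,\Delta_u$ be the translates of a component of the support. In this proof put $\sF^j:=\sF\cap\bigcap_i\sI_{\Delta_i}^j\OO^\rho_{X^t}$, and define $\sF'^j$ similarly. For $J\gg0$ the sheaf $\sF^J/\sF'^J$ has smaller support. By $(**)$, each $\sF^j/\sF^{j+1}$ embeds equivariantly in a sum of tensorial subbundles on the $\Delta_i$, and the cokernel is supported on $\bigcup_i(\Delta_i\setminus\Delta_i^\circ)$. This cokernel is an equivariant natural subquotient of $\bigoplus_i\OO_{X^t}^\rho$, so the induction hypothesis applies to it. The same holds for $\sF'$.

We are reduced to a tensorial subbundle $\sM$ on one diagonal $\Delta\cong X^s$, with the action of the stabilizer of $\Delta$. Decompose $\sM=\bigoplus_\lambda M_\lambda\otimes(S_{\lambda_1}\Omega_X\boxtimes\cdots\boxtimes S_{\lambda_s}\Omega_X)$, with multiplicity spaces $M_\lambda$ independent of $X$. By the K\"unneth formula, an element $g$ of the stabilizer acts on the alternating sum of the cohomology of $\sM\otimes L^{\boxtimes t}$ with trace
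$$
\sum_{g\lambda=\lambda}\operatorname{tr}(g\mid M_\lambda)\prod_i\chi(X,S_{\lambda_i}\Omega_X\otimes L^{b_i}),
$$
where $i$ runs through representatives of the cycles of $g$ on the blocks. Now average over $g$ and apply Riemann--Roch.
\end{proof}

\section{Uniform results for secant varieties}\label{sec:proofs}

\noindent In this section $L$ is $m$-adjoint with $m\geq n+2k+2$, and $V:=H^0(X,L)$.

\subsection{Proof of Theorem \ref{thm:main1}}
The bound in Theorem \ref{thm:van} depends on $t$. To remove this dependence, we work over a polynomial ring in a bounded number of variables.

Choose a base point free subspace $W_0\subseteq H^0(L\otimes H^{-k})$ of dimension at most $n+1$, and a very ample subspace $W_1\subseteq H^0(H)$ of dimension at most $2n+2$. Put $W:=W_0\cdot W_1^k\subseteq V$. Then $\dim W\leq w:=(n+1)(2n+2)^k$, and
\begin{equation}\label{eq:jets}
W\longrightarrow H^0(L\otimes\OO_X/\fm_{x_0}\cdots\fm_{x_k})\quad\text{is surjective for all $x_0,\ldots,x_k\in X$}.
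\end{equation}
To see this, trivialize by elements of $W_0$ and $W_1$ that vanish at no $x_i$, and use the affine coordinates given by $W_1$. A product of $k+1$ coordinates is congruent modulo $\fm_{x_0}\cdots\fm_{x_k}$ to a polynomial of lower degree. So the polynomials of degree at most $k$ span the quotient.

\begin{lem}\label{lem:nil}
For every affine open $U\subseteq X$ we have $T(U)_{k+2}=W\cdot T(U)_{k+1}$.
\end{lem}

\begin{proof}
Put $P:=H^0(U,L)$. Let $J_j\subseteq P^{\otimes j}=H^0(U^j,L^{\boxtimes j})$ be the $\OO(U^j)$-submodule generated by the determinants $\det(f_a(x_b))$ with $f_1,\ldots,f_j\in P$. We claim that
\begin{equation}\label{eq:step}
J_j\otimes P\subseteq J_j\otimes W+J_{j+1}\qquad\text{for $1\leq j\leq k+1$}.
\end{equation}
View $\OO(U^j)\otimes P$ as a space of sections $h(x_1,\ldots,x_j;y)$ on $U^j\times U$. Let $Q$ be the submodule obtained by multiplying with the product of the ideals of the diagonals $\{y=x_b\}$. The quotient by $Q$ is a finite $\OO(U^j)$-module, with fibers $P/\fm_{x_1}\cdots\fm_{x_j}P$. By \eqref{eq:jets} and Nakayama's lemma,
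$$
\OO(U^j)\otimes P=\OO(U^j)\otimes W+Q.
$$
For $h\in Q$, form the determinant whose rows are the values of $f_1,\ldots,f_j$ and $h(x_1,\ldots,x_j;\,\cdot\,)$ at $x_1,\ldots,x_{j+1}$. It lies in $J_{j+1}$. Its last row is $(0,\ldots,0,h)$, so it equals $\det(f_a(x_b))\cdot h$. This proves \eqref{eq:step}.

Since $J_1=P$, iterating \eqref{eq:step} shows that $P^{\otimes(k+2)}$ is spanned by $J_{k+2}$ together with tensors that have a factor in $W$. If $Z$ has length at most $k+1$, then $\wedge^{k+2}H^0(L|_Z)=0$, so the elements of $J_{k+2}$ vanish on $Z^{k+2}$. They therefore map to zero under the surjection $P^{\otimes(k+2)}\to T(U)_{k+2}$.
\end{proof}

\begin{lem}\label{lem:tor}
There is an integer $e$, depending only on $n$ and $k$, such that the Koszul complex $\wedge^\bullet W\otimes T(U)$ is exact in all degrees $>e$, for every affine open $U\subseteq X$.
\end{lem}

\begin{proof}
Write $P=H^0(U,L)=W\oplus W'$, and let $H_b$ be the $b$-th homology of this complex. It is a module over $T(U)/W\,T(U)$. By Lemma \ref{lem:nil}, it is killed by every product of $k+2$ elements of $W'$. The double complex $\wedge^\bullet W'\otimes\wedge^\bullet W\otimes T(U)$ gives a first quadrant spectral sequence
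$$
E^2_{a,b}=\Tor_a^{\Sym W'}(H_b,\C)\ \Longrightarrow\ \Tor_{a+b}^{\Sym P}(T(U),\C).
$$
No differential leaves $E^2_{0,b}=H_b/W'H_b$. The differentials arriving in this position start from subquotients of $\wedge^aW'\otimes H_{b-a+1}$ with $2\leq a\leq b+1$. Define recursively
$$
e_b:=k+1+\max\big(\{\eta_b\}\cup\{a+e_{b-a+1}\mid 2\leq a\leq b+1\}\big),
$$
with $\eta_b$ as in Lemma \ref{lem:sam}. By induction on $b$, the module $H_b$ is generated over $\Sym W'$ in degrees at most $e_b-k-1$, and so it vanishes in degrees $>e_b$. Since $H_b=0$ for $b>w$, we can take $e:=\max_{b\leq w}e_b$.
\end{proof}

\begin{thm}\label{thm:reg}
Uniformly for $m\gg0$, the following hold:
\begin{enumerate}
\item $H^j(X^{(t)},\sA_t\otimes S_{t,L})=0$ for all $j>0$ and all $t\geq0$;
\item $R=T(X)$;
\item $R$ has regularity at most $e$.
\end{enumerate}
\end{thm}

\begin{proof}
Apply Theorem \ref{thm:van} to the finitely many sheaves $\sA_t$ and $\sI_{(t)}$ with $t\leq e$. We may then assume that (1) holds for $t\leq e$, and that $R_t=T(X)_t$ for $t\leq e$.

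Take $n(k+1)+1$ general members of $|H|$, and let $U_\alpha$ be their complements. A point lies on at most $n$ of these divisors, so any $k+1$ points lie in a common $U_\alpha$. Hence the affine open sets $U_\alpha^{(t)}$ cover the support of $\sA_t$ for every $t$. The \v{C}ech complex $C^\bullet$ with terms
$$
C^j:=\bigoplus_{\alpha_0<\cdots<\alpha_j}T(U_{\alpha_0}\cap\cdots\cap U_{\alpha_j})
$$
is thus a bounded complex of graded $\Sym V$-modules with
$$
H^j(C^\bullet)=\bigoplus_{t\geq0}H^j(X^{(t)},\sA_t\otimes S_{t,L}).
$$
Let $D^\bullet$ be the total complex of $\wedge^\bullet W\otimes C^\bullet$, with $\wedge^bW$ in cohomological degree $-b$. By Lemma \ref{lem:tor}, $D^\bullet$ is exact in internal degrees $>e$.

Let $j$ be the largest index with $H^j(C^\bullet)\neq0$. Then $H^j(D^\bullet)=H^j(C^\bullet)/W\,H^j(C^\bullet)$. So $H^j(C^\bullet)$ is generated over $\Sym W$ in degrees at most $e$. If $j>0$, it vanishes in these degrees, a contradiction. This proves (1).

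It follows that $H^{-b}(D^\bullet)=\Tor_b^{\Sym W}(T(X),\C)$, and these groups vanish in degrees $>e$. For $b=0$, this says that $T(X)$ is generated by $T(X)_{\leq e}=R_{\leq e}$, which proves (2). Hence $R$ is a finite $\Sym W$-module of regularity at most $e$. The local cohomology of $R$ at the irrelevant ideal is the same over $\Sym W$ and over $\Sym V$, and (3) follows.
\end{proof}

We can now prove Theorem \ref{thm:main1}. Assertion (3) is Theorem \ref{thm:reg} (3). The other two parts of that theorem give $\dim R_t=\chi(\sA_t\otimes S_{t,L})$ for every $t$, so (4) follows from Proposition \ref{prop:chern}.

In the secant case, Lemma \ref{lem:ideal} (3) and Theorem \ref{thm:reg} give
\begin{equation}\label{eq:Q}
H^0(\widetilde\Sigma,\OO(t))/R_t=H^0(X^{(t)},\sQ_t\otimes S_{t,L})\qquad\text{for all $t\geq0$}.
\end{equation}
The variety $\Sigma$ is projectively normal exactly when all these groups vanish. If all $\sQ_t$ are zero, this happens for every $(X,L)$ under consideration. Otherwise fix one $t$ with $\sQ_t\neq0$. By Corollary \ref{cor:nonvan}, projective normality then fails uniformly for $m\gg0$. By $(*)$, which case occurs depends only on $n$ and $k$. As $\OO_{\PP^n}(d)$ is $d$-adjoint, this proves (1).

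If the groups \eqref{eq:Q} vanish for all $t>e$, then $\Sigma$ is normal. Conversely, if $\Sigma$ is normal, they are the graded pieces of $H^1_{\fm}(R)$, which vanish for $t>e$ by the regularity bound. So the argument for (1), applied to the sheaves $\sQ_t$ with $t>e$, proves (2). \qed

\subsection{Proof of Theorem \ref{thm:main2}}
By Theorem \ref{thm:reg}, we may assume that $R=T(X)$ and that $K_{i,q}(\Sigma)=0$ for $q>e$. Only finitely many pairs $(i,q)$ with $i\leq p$ remain. Fix one of them, and put $t:=i+q$.

The degree $t$ strand of the Koszul complex $\wedge^\bullet V\otimes R$ is the complex of global sections of $\mathscr{C}_{\bullet,\,t-\bullet}\otimes S_{t,L}$. By Theorem \ref{thm:van}, its sheaves of cycles and boundaries have no higher cohomology, uniformly for $m\gg0$. Thus taking global sections commutes with taking homology:
$$
K_{i,q}(\Sigma)\cong H^0(X^{(t)},\sK_{i,q}\otimes S_{t,L}).
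$$
By Corollary \ref{cor:nonvan}, uniformly for $m\gg0$ this group vanishes if and only if $\sK_{i,q}=0$. This condition is independent of $X$ and $L$. The statement on dimensions follows from Theorem \ref{thm:van} and Proposition \ref{prop:chern}. The last assertion follows from the case $i=1$ and \cite[Theorem 1.2]{Sam1}. \qed

\subsection{Proof of Theorem \ref{thm:main3}}
Put $V_i:=H^0(X,L_i)$. Fix $b,t\geq1$ and idempotents $\varepsilon_1\in\C[\fS_{bt}]$ and $\varepsilon_2\in\C[\fS_t]$. On $X^{(bt)}\times X^{(t)}$, consider the natural subsheaf
$$
\mathscr{E}:=\varepsilon_1\pi_*\OO_{X^{bt}}\boxtimes\varepsilon_2\pi_*\OO_{X^t}.
$$
Let $\delta\colon X^t\to X^{bt}\times X^t$ repeat each entry $b$ times in the first factor and be the identity in the second. It induces a closed embedding $X^{(t)}\to X^{(bt)}\times X^{(t)}$. Suppose that pullback by $\delta$ takes sections of $\mathscr{E}$ to symmetric functions. The image of $\mathscr{E}\to\OO_{X^{(t)}}$ is then a natural ideal sheaf $\sD$, and the kernel is a natural subsheaf. Applying Theorem \ref{thm:van} to the kernel, we find that
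\begin{equation}\label{eq:surj}
\varepsilon_1V_1^{\otimes bt}\otimes\varepsilon_2V_2^{\otimes t}\longrightarrow H^0\big(X^{(t)},\sD\otimes S_{t,L_1^b\otimes L_2}\big)
\end{equation}
is surjective, uniformly for $m\gg0$. Note that $L_1^b\otimes L_2$ is again $m$-adjoint, since $L_1$ is nef.

\medskip

(1) By Theorem \ref{thm:reg}, we only need to consider degrees $t\leq e+1$. Choose $d$ such that $\sI_{(t)}\otimes S_{t,\OO(d)}$ is globally generated on $(\PP^n)^{(t)}$ for all such $t$. Fix $t$, and let
$$
I\subseteq S^tS^d\C^{n+1}\subseteq(\C^{n+1})^{\otimes dt}
$$
be the degree $t$ part of the ideal of $\Sigma(\PP^n,\OO(d))$. For a vector space $P$, let $\Lambda(P)\subseteq P^{\otimes dt}$ be the span of the images of $I$ under all linear maps $\C^{n+1}\to P$. This is a subfunctor of the tensor power. By Schur--Weyl duality, $\Lambda(P)=\varepsilon_1P^{\otimes dt}$ for an idempotent $\varepsilon_1$ independent of $P$.

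Take $b=d$, and let $\varepsilon_2$ be the symmetrizer. Pullbacks by $\delta$ are symmetric because $\Lambda(P)\subseteq S^tS^dP$. Symmetric tensors are spanned by the powers $u^{\otimes t}$. So the image of \eqref{eq:surj} is the span of the $\varphi_{s,u}(F)$ with $F\in I$. By Lemma \ref{lem:ideal} (2), it remains to show that $\sD=\sI_{(t)}$.

For affine $U$, the sections of $\sD$ over $U^{(t)}$ are spanned by the functions
$$
\widetilde F(s(x_1),\ldots,s(x_t))\,u(x_1)\cdots u(x_t),\qquad s\in\OO(U)^{n+1},\quad u\in\OO(U),
$$
where $\widetilde F$ is the form of multidegree $(d,\ldots,d)$ attached to $F\in I$. Let $Z\subseteq U$ be a subscheme of length at most $k+1$, assumed reduced in the secant case. If $s$ has no zero on $Z$, it maps $Z$ onto a subscheme of $\PP^n$ of the same kind, so the function vanishes on $Z^t$. By continuity in $s|_Z$, it vanishes on $Z^t$ for every $s$. Hence $\sD\subseteq\sI_{(t)}$.

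For the converse, fix a point of $X^{(t)}$. Choose $U$ containing its support, and $s=(1,s_1,\ldots,s_n)$ such that the map $U\to\mathbb{A}^n$ is \'etale at the points of the support and separates them. This map restricts to a chart. By naturality of $\sI_{(t)}$ and the choice of $d$, the functions above with $u=1$ generate $\sI_{(t)}$ at the given point. This proves (1).

\medskip

(2) Take $t=k+2$ and $b=1$, and let $\varepsilon_1=\varepsilon_2$ be the antisymmetrizer. Then $\sD$ is generated by products of two alternating functions, and $\sD\subseteq\sI_{(t)}$ as in the proof of Lemma \ref{lem:nil}. The map \eqref{eq:surj} sends $(\alpha_1\wedge\cdots\wedge\alpha_t)\otimes(\beta_1\wedge\cdots\wedge\beta_t)$ to a nonzero multiple of the minor $\det(\alpha_i\beta_j)$. So the minors span $H^0(\sD\otimes S_{t,L_1\otimes L_2})$.

Apply Theorem \ref{thm:van} to $\sD$ and Corollary \ref{cor:nonvan} to $\sI_{(t)}/\sD$. Uniformly for $m\gg0$, the minors span the ideal in degree $k+2$ if and only if $\sD=\sI_{(t)}$. This condition depends only on $n$ and $k$. By Theorem \ref{thm:main2}, so does the condition that the ideal be generated in degree $k+2$. \qed

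\begin{proof}[Proof of Corollary \ref{cor:main}]
Equations of $\Sigma_k(\PP^r,\OO(\ell))$ restrict to equations of $\Sigma_k(X,L^\ell)$. For the converse, apply Theorem \ref{thm:main3} (1) with $L_1=L$ and $L_2=L^{\ell-d}$. The $s_i$ are linear forms on $\PP^r$. Since $X$ is projectively normal \cite{EL}, the section $u$ lifts to a form $\tilde u$ of degree $\ell-d$. By the argument for $\sD\subseteq\sI_{(t)}$ above, $\varphi_{s,\tilde u}(F)$ vanishes on $\Sigma_k(\PP^r,\OO(\ell))$, and it restricts to $\varphi_{s,u}(F)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AP} D. Agostini and J. Park, \emph{Determinantal ideals of secant varieties}, arXiv:2510.01895.

\bibitem{BL} P. Bangere and J. Lacini, \emph{Syzygies of adjoint linear series on projective varieties}, Duke Math. J. \textbf{174} (2025), 473--499.

\bibitem{BB} W. Buczy\'nska and J. Buczy\'nski, \emph{Secant varieties to high degree Veronese reembeddings, catalecticant matrices and smoothable Gorenstein schemes}, J. Algebraic Geom. \textbf{23} (2014), 63--90.

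\bibitem{BGL} J. Buczy\'nski, A. Ginensky and J. M. Landsberg, \emph{Determinantal equations for secant varieties and the Eisenbud--Koh--Stillman conjecture}, J. Lond. Math. Soc. \textbf{88} (2013), 1--24.

\bibitem{CLPS} D. Choi, J. Lacini, J. Park and J. Sheridan, \emph{Singularities and syzygies of secant varieties of smooth projective varieties}, arXiv:2502.19703.

\bibitem{CP} D. Choi and J. Park, \emph{Effective results on projective normality of the first and second secant varieties}, arXiv:2606.30002.

\bibitem{CP2} D. Choi and J. Park, \emph{Hilbert polynomials of the first and second secant varieties}, arXiv:2605.29418.

\bibitem{CS} C.-C. Chou and L. Song, \emph{Singularities of secant varieties}, Int. Math. Res. Not. (2018), 2844--2865.

\bibitem{EL} L. Ein and R. Lazarsfeld, \emph{Syzygies and Koszul cohomology of smooth projective varieties of arbitrary dimension}, Invent. Math. \textbf{111} (1993), 51--67.

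\bibitem{ENP} L. Ein, W. Niu and J. Park, \emph{Singularities and syzygies of secant varieties of nonsingular projective curves}, Invent. Math. \textbf{222} (2020), 615--665.

\bibitem{Green} M. Green, \emph{Koszul cohomology and the geometry of projective varieties II}, J. Differential Geom. \textbf{20} (1984), 279--289.

\bibitem{Lacini} J. Lacini, \emph{Effective syzygies of secant varieties}, arXiv:2610.10880.

\bibitem{PAG} R. Lazarsfeld, \emph{Positivity in algebraic geometry I, II}, Springer, 2004.

\bibitem{NR} U. Nagel and T. R\"omer, \emph{FI- and OI-modules with varying coefficients}, J. Algebra \textbf{535} (2019), 286--322. Numbering as in arXiv:1710.09247.

\bibitem{Sam1} S. V Sam, \emph{Ideals of bounded rank symmetric tensors are generated in bounded degree}, Invent. Math. \textbf{207} (2017), 1--21.

\bibitem{Sam2} S. V Sam, \emph{Syzygies of bounded rank symmetric tensors are generated in bounded degree}, Math. Ann. \textbf{368} (2017), 1095--1108.

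\bibitem{SS} J. Sidman and G. G. Smith, \emph{Linear determinantal equations for all projective schemes}, Algebra Number Theory \textbf{5} (2011), 1041--1061.

\bibitem{SSu} J. Sidman and S. Sullivant, \emph{Prolongations and computational algebra}, Canad. J. Math. \textbf{61} (2009), 930--949.

\bibitem{Ullery} B. Ullery, \emph{On the normality of secant varieties}, Adv. Math. \textbf{288} (2016), 631--647.

\end{thebibliography}

\end{document}
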